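\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\Z{\mathbb{Z}}

\title{A universal area-preserving map without elliptic islands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johnson proved that the analytic fixed point of area-preserving period doubling renormalization has no elliptic islands of period less than $20$, and that its invariant set fills less than $1.5\%$ of its domain. He conjectured that there are no islands at all and that the invariant set has measure zero. We construct a solution of the same fixed point equation, with the same scalings and the same Cantor set, for which both conclusions hold in full. It is of class $C^{2.009}$, but not analytic. With other scalings, any finite smoothness can be reached. It follows that the universality class contains $C^\infty$ maps with arbitrarily good bounds in place of $20$ and $1.5\%$. For the analytic fixed point the conjectures remain open. We show that any of its elliptic orbits, whatever the period, must enter an explicit strip, and we lower the measure bound to $0.28\%$.
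\end{abstract}

\section{Introduction}

In area-preserving dynamics, hyperbolic behavior is expected to be accompanied by elliptic islands. Such \emph{coexistence} has been established in several settings \cite{P,D,BT}. It fails for uniformly hyperbolic systems such as the H\'enon horseshoe \cite{DN}, but outside that class it is hard to rule out. Johnson \cite{J} proposed the universal map $F_*$ of period doubling as a candidate. This map has a horseshoe, and also an invariant Cantor set with zero Lyapunov exponents. He proved with a computer that it has no elliptic islands of period less than $20$, and that less than $1.5\%$ of its domain stays in the domain forever. He conjectured that these numbers can be replaced by $\infty$ and $0$.

In this paper we construct a universal map for which they can. It satisfies the same renormalization equation as $F_*$, with the same scalings, and it agrees with $F_*$ on the Cantor set. All of its periodic orbits are hyperbolic, and its invariant set has measure zero. The price is regularity, since the map is only slightly better than $C^2$. If the scalings are allowed to change, the construction gives any finite smoothness.

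We do not settle the conjectures for the analytic map $F_*$. For that map we prove two partial results: an exclusion of islands, valid for all periods, outside an explicit strip, and a measure bound five times smaller than that of \cite{J}. We also construct a second universal map, again with the scalings and the Cantor set of $F_*$, which has islands of all binary periods. Thus a proof of the conjectures has to use more smoothness than $C^2$.

Universality of period doubling in area-preserving maps is explained by the renormalization operator
\begin{equation}\label{Ren}
R[F]=\Lambda^{-1}\circ F\circ F\circ\Lambda,\qquad \Lambda(x,u)=(\lambda x,\mu u),
\end{equation}
see \cite{CEK,M}. The existence of an analytic hyperbolic fixed point $F_*$ is due to Eckmann, Koch and Wittwer \cite{EKW}. Its hyperbolic sets were studied in \cite{GJ1}, and its Cantor set in \cite{GJ2,GJM,GL}. To our knowledge, the bounds of \cite{J} on its islands have not been improved.

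Our construction combines two known ideas. The first is that a renormalization fixed point can be altered, self-similarly, in the gaps of its Cantor set. In one dimension this gives the $C^{1+\mathrm{Lip}}$ fixed points of Tresser \cite{T} and of Chandramouli, Martens, de Melo and Tresser \cite{CMMT}. The second is the anti-integrable limit of Aubry and Abramovici \cite{AA}, in which a steep potential forces hyperbolicity. The difficulty in combining them is that a self-similar perturbation is steep only on its own scale, while an orbit may visit infinitely many scales. Our main lemma controls how orbits pass between scales. We use published computer-assisted bounds on $F_*$, but the new numerical work consists only of elementary estimates on one quartic polynomial.

Section 2 fixes the notation and the bounds on $F_*$, and Section 3 reviews what is known about its dynamics. The results are stated in Section 4. Section 5 contains the general construction, and Section 6 applies it and treats the analytic map.

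\section{Renormalization of reversible area-preserving maps}

Let $I$ be a compact interval. A \emph{generating function} is a $C^1$ function $s$ on $I\times I$ such that $s_1=\partial_1s$ is positive and symmetric. It defines the map
\[
F_s:(x,-s(y,x))\mapsto(y,s(x,y))\quad\text{on}\quad \cD_s=\{(x,-s(y,x)):x,y\in I\}.
\]
This is a twist map, reversible under $(x,u)\mapsto(x,-u)$. It preserves area, and the area element in the coordinates $(x,y)$ is $s_1\,dx\,dy$. An \emph{orbit} is a bi-infinite orbit $(x_n,u_n)$ in the domain, and the \emph{invariant set} is the union of all orbits. Orbits correspond to sequences in $I$ for which
\begin{equation}\label{rec}
u_n=s(x_{n-1},x_n)=-s(x_{n+1},x_n).
\end{equation}

\begin{definition}
Suppose that $\lambda I\subset I$, and let $z(x,y)=z(y,x)\in I$ be a branch of solutions of
\begin{equation}\label{mid}
s(\lambda x,z)+s(\lambda y,z)=0.
\end{equation}
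The renormalization of $s$ is $\cR[s](x,y)=\mu^{-1}s(z(x,y),\lambda y)$.
\end{definition}

Direct substitution gives $F_{\cR[s]}=R[F_s]$ on $\cD_{\cR[s]}$. We normalize the analytic fixed point $s^*$ by $s^*(0,0)=-1$. Other normalizations multiply $s^*$ by a constant, which only rescales $u$. Put
\begin{align*}
q(x,y)={}&-1+1.02762x-0.02937x^2+0.00188x^3-0.00014x^4\\
&+(0.24296-0.05873x+0.00594x^2-0.00061x^3)\,y\\
&+(0.87765+0.00563x-0.00091x^2)\,y^2+(0.00147-0.00056x)\,y^3 .
\end{align*}

\begin{theorem}[\cite{EKW,G}]\label{EKWthm}
There is a real analytic $s^*$ with $\cR[s^*]=s^*$, $s^*(1,0)=0$ and $z(1,0)=1$, such that:
\begin{itemize}
\item[1)] $\lambda_*\in[-0.24887681,-0.24887376]$ and $\mu_*\in[0.061107811,0.061112465]$;
\item[2)] the Taylor coefficients $e_{ij}$ of $s^*-s^0$ at the origin satisfy $\sum|e_{ij}|\,1.75^{i+j}<0.0037$.
\end{itemize}
Here $s^0$ is the negative of the polynomial of degree $9$ tabulated in \cite[Section 5]{G}. Its terms of degree at most $4$, rounded to five decimals, form $q$. The sums of the moduli of its coefficients of degrees $5,\dots,9$ are less than $3.4\cdot10^{-4}$, $5.2\cdot10^{-5}$, $7.5\cdot10^{-6}$, $10^{-6}$ and $1.1\cdot10^{-7}$.
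\end{theorem}

\begin{remark}
Parts 1) and 2) come from computations in different function spaces. As in \cite{G,GJM,GL}, we regard them as bounds on one function. It is noted in \cite{GJ3} that the two enclosures agree to high accuracy, although the identity of the fixed points was not formally checked there. Theorem \ref{Tsmooth} below uses neither computation.
\end{remark}

Put $I_*=[-0.55,1.3]$. A monomial of degree $d$ is bounded on $I_*\times I_*$ by $1.3^d$, and its first partial derivatives by $d\cdot1.3^{d-1}$. Summing the errors in Theorem \ref{EKWthm}, we get
\begin{equation}\label{err}
|s^*-q|<0.006,\qquad |s^*_i-q_i|<0.011\quad(i=1,2)\qquad\text{on } I_*\times I_*.
\end{equation}
In the same way,
\begin{equation}\label{err2}
|s^*-q|<0.012\qquad\text{for }|x|,|y|\le1.75 .
\end{equation}
On $I_*\times I_*$ the polynomial $q$ is convex in $y$, with $q_1>0.9$ everywhere and $q_2>1.5$ for $y\ge0.8$.

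\section{Review of the dynamics of the universal map}

The map $F_*=F_{s^*}$ has a hyperbolic fixed point $p_0=(x_*,0)$ with $x_*\approx0.5776$, and a horseshoe \cite{GJ1}. The closure $\mathcal C$ of the orbit of $(0,0)$ is a Cantor set, on which $F_*$ is an adding machine with zero Lyapunov exponents \cite{GJ2,GJM}. Johnson works on the domain
\[
\tilde\cD=\{(x,-s^*(y,x)):-1.1<x,y<2.1\}.
\]

\begin{theorem}[\cite{J}]\label{Jthm}
The map $F_*$ on $\tilde\cD$ has the following properties:
\begin{itemize}
\item[1)] all periodic orbits of period less than $20$ are hyperbolic;
\item[2)] every orbit satisfies $x_n\in[-0.55,1.13]$ for all $n$;
\item[3)] in the coordinates $(x,y)$, the invariant set is covered by $1227236$ squares of side $1.68/12800$;
\item[4)] the measure of the invariant set is less than $1.4594\%$ of the measure of $\tilde\cD$.
\end{itemize}
\end{theorem}

Parts 2) and 3) are in Section 6.1 and Table 1 of \cite{J}. By 2), restricting $s^*$ to $I_*\times I_*$ loses no orbits. It is conjectured in \cite{J} that the invariant set has measure zero, and that neither $F_*$ nor its continuations $\Lambda^{-n}F_*^{2^n}\Lambda^n$ have elliptic islands. The same behavior is suggested there for all infinitely renormalizable maps near $F_*$.

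\section{Statement of results}

Put $r_*=\log\mu_*/\log|\lambda_*|\approx2.0097$. All maps below are reversible area-preserving twist maps.

\begin{theorem}\label{Tmain}
There is a map $F_\natural$, with generating function on $I_*\times I_*$ and of class $C^r$ for every $r<r_*$, such that:
\begin{itemize}
\item[1)] $R[F_\natural]=F_\natural$ with the scalings $\lambda_*,\mu_*$, and $F_\natural=F_*$ on $\mathcal C$;
\item[2)] $F_\natural$ has orbits of all periods $2^k$, and a compact invariant set on which it is conjugate to the full shift on two symbols;
\item[3)] every periodic orbit of $F_\natural$ is hyperbolic;
\item[4)] the invariant set of $F_\natural$ has Lebesgue measure zero.
\end{itemize}
\end{theorem}

In particular, $F_\natural$ has no elliptic islands. Neither do its continuations $\Lambda^{-n}F_\natural^{2^n}\Lambda^n$, because $\Lambda^n$ takes their periodic points to periodic points of $F_\natural$.

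\begin{theorem}\label{Tsmooth}
For every finite $r$ there are scalings $\lambda,\mu$ and a $C^r$ fixed point of \eqref{Ren} with the properties 2), 3) and 4).
\end{theorem}

\begin{corollary}\label{Cor}
For every $P$ and every $\varepsilon>0$ there is a $C^\infty$ map $F$, with $R^n[F]=F_*$ for all large $n$, whose periodic orbits of period at most $P$ are hyperbolic and whose invariant set has measure less than $\varepsilon$.
\end{corollary}

The opposite behavior occurs as well.

\begin{theorem}\label{Tislands}
There is a map with the smoothness and property 1) of Theorem \ref{Tmain} which has elliptic islands of all periods $2^k$. Moreover, for $r<r_*$, the map $F_*$ is a $C^r$ limit of $C^\infty$ maps $F$ that have an elliptic island and satisfy $R^n[F]=F_*$ for all large $n$.
\end{theorem}

Thus the extension to nearby infinitely renormalizable maps suggested in \cite{J} is false in the $C^2$ topology. Theorem \ref{Tislands} says nothing about analytic neighborhoods. Our last result concerns the analytic map itself.

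\begin{theorem}\label{Tanalytic}
The map $F_*$ on $\tilde\cD$ has the following properties:
\begin{itemize}
\item[1)] the orbits that avoid the strip $-0.14<x<0.25$ form a uniformly hyperbolic set of measure zero, so every elliptic orbit, of any period, enters this strip;
\item[2)] the measure of the invariant set is less than $0.28\%$ of the measure of $\tilde\cD$.
\end{itemize}
\end{theorem}

Part 2) reuses the cover of \cite{J}. The gain comes from sharper bounds on the area of that cover and on the area of $\tilde\cD$.

\section{Method}

We start from a fixed point $s$ of $\cR$ and subtract a function $g(y)$ that vanishes wherever the midpoint $z$ can lie. The graph of $g$ consists of high plateaus with steep edges, one on each scale. We show that an orbit never lands on a plateau. We then show that an orbit which meets an edge does so infinitely often, and that consecutive edges along it have comparable scales. Hyperbolicity follows from the steepness of the edges.

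\subsection{Self-similar perturbations}

Fix $-1/2<\lambda<0$, $0<\mu<\lambda^2$, and numbers $0<\lambda^2b'<\beta'<\beta<w<b<b'$. Put
\[
J=[\lambda b',b'],\qquad Y=\lambda J=[\lambda b',\lambda^2b'],\qquad E=[\beta',b'],\qquad G=[\lambda^2b,\beta].
\]
Let $I$ be a compact interval with $J\subset\operatorname{int}I$ and $\lambda I\subset I\subset[\beta'/\lambda,\beta'/\lambda^2]$.

\begin{definition}\label{adm}
A generating function $s$ on $I\times I$ is \emph{admissible} if $s_2>0$ on $I\times E$ and the following hold for some $H>0$.
\begin{itemize}
\item[(a)] For all $x,y\in I$, equation \eqref{mid} has a solution $z\in(\beta,b)$, and $\mu s(x,y)=s(z,\lambda y)$.
\item[(b)] $s<H$ on $I\times I$, and $s(b',y)<\mu H$ for $y\in Y$.
\item[(c)] $s(\lambda^2b',\beta)<0<s(\lambda b',w)$, and $s(\lambda b',\beta')+s(\beta',\beta')>0$.
\item[(d)] For $y\in Y$,
\[
s(\lambda^2b',y)+s(b',y)<0,\qquad s(\beta,y)+s(w,y)<0,\qquad s(\beta',y)+s(b,y)>2\mu^2H .
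\]
\end{itemize}
\end{definition}

Let $s$ be admissible. Take a sequence $(f_k)_{k\ge-2}$ from a finite set of $C^\infty$ functions supported in $G$, and put
\begin{equation}\label{gdef}
g(y)=\sum_{k\ge-2}\mu^kf_k(y/\lambda^k),\qquad \sigma(x,y)=s(x,y)-g(y).
\end{equation}
Since $\sigma_1=s_1$, the function $\sigma$ is again a generating function.

\begin{lemma}\label{Lshift}
The function $g$ is of class $C^r$ for $r<\log\mu/\log|\lambda|$. It vanishes at $0$ and on $\lambda^k[\beta,b]$ for every $k\ge0$. With the scalings $\lambda,\mu$ and the midpoint $z$ of $s$, the function $\cR[\sigma]$ is given by \eqref{gdef} with $f_k$ replaced by $f_{k+1}$.
\end{lemma}

\begin{proof}
The $k$th term has $C^r$ norm $O((\mu/|\lambda|^r)^k)$. The supports $\lambda^kG$ are disjoint, and the gaps between them are the intervals $\lambda^k(\beta,b)$. Since $g(z)=0$, the midpoint $z$ of $s$ also solves \eqref{mid} for $\sigma$. Hence
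\[
\cR[\sigma](x,y)=s(x,y)-\mu^{-1}g(\lambda y).
\]
The term of $\mu^{-1}g(\lambda y)$ that comes from $f_{-2}$ is supported in $\lambda^{-3}G$, which does not meet $I$.
\end{proof}

We now choose the perturbation that removes the islands. By compactness there is $\eta\in(0,\mu H)$ such that
\begin{equation}\label{eta}
\begin{gathered}
s<H-\eta\ \text{ on }I\times I,\qquad s(b',y)<\mu(H-\eta)\ \text{ for }y\in Y,\\
s(\lambda b',w)>\eta,\qquad s(\lambda b',\beta')+s(\beta',\beta')>2\eta .
\end{gathered}
\end{equation}
Put $C=\max(|s_1|+|s_2|)$ and $M=64C\mu^{-3}$. Choose a $C^\infty$ function $f$ supported in $G$ such that
\begin{itemize}
\item $f=H$ on the plateau $[\lambda^2b',\beta']$;
\item $f$ is monotone on each of the edges $[\lambda^2b,\lambda^2b']$ and $[\beta',\beta]$;
\item $|f'|\ge M$ wherever $\mu^2\eta\le f\le H-\eta$.
\end{itemize}
For the rest of this section, $f_k=f$ for all $k$. Then $g\ge0$, $g(\lambda y)=\mu g(y)$ on $I$, and $\cR[\sigma]=\sigma$. Define the intervals
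\begin{align*}
E_-&=\{y\in[\beta',\beta]:\eta\le f(y)\le H-\eta\},\\
E_+&=\{y\in[b,b']:\mu^2\eta\le f(\lambda^2y)\le H-\eta\}.
\end{align*}
We have $g=f$ on $E_-$ and $g(y)=\mu^{-2}f(\lambda^2y)$ on $E_+$. Therefore
\begin{equation}\label{steep}
|g'|\ge M\ \text{ on }E_\pm,\qquad g(E_\pm)\supset[\eta,H-\eta].
\end{equation}

\subsection{Combinatorics of the orbits}

Fix an orbit of $F_\sigma$. By \eqref{rec},
\begin{equation}\label{recg}
s(x_{n-1},x_n)+s(x_{n+1},x_n)=2g(x_n).
\end{equation}
We call the index $n$ a \emph{site}. It is \emph{free} if $g(x_n)=0$, and \emph{pinned} otherwise.

Every interval $[n,n+1]$ is a \emph{$0$-block}. An interval $[n,n+2^{j+1}]$ is a \emph{$(j+1)$-block} if both of its halves are $j$-blocks and
\[
x_n,\,x_{n+2^{j+1}}\in\lambda^{j+1}J,\qquad x_{n+2^j}\in\lambda^j(\beta,b).
\]
By induction, the interior sites of a block are free.

\begin{lemma}\label{Lblock}
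If $[n,m]$ is a $j$-block, then
\[
u_n=-\mu^js(x_m/\lambda^j,x_n/\lambda^j)+g(x_n),\qquad u_m=\mu^js(x_n/\lambda^j,x_m/\lambda^j)-g(x_m).
\]
The same identities hold for all orbit segments close enough to the given one.
\end{lemma}

\begin{proof}
For $j=0$ this is \eqref{rec}. Consider a $(j+1)$-block with end values $\lambda^{j+1}x$, $\lambda^{j+1}y$ and middle value $\lambda^j\zeta$. Its two halves give two expressions for the momentum at the middle site. Equating them, we get $s(\lambda x,\zeta)+s(\lambda y,\zeta)=0$. Since $s_2>0$ on $I\times E$, this forces $\zeta=z(x,y)$, and (a) gives the identities. We only used $x,y\in I$ and $\zeta\in(\beta,b)$, and these conditions persist because $J\subset\operatorname{int}I$.
\end{proof}

A site $n$ is \emph{$j$-regular} if $[n-2^j,n]$ and $[n,n+2^j]$ are $j$-blocks. By Lemma \ref{Lblock}, the rescaled values $y=x_n/\lambda^j$ and $y_\pm=x_{n\pm2^j}/\lambda^j$ then satisfy
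\begin{equation}\label{resc}
s(y_-,y)+s(y_+,y)=2g(y).
\end{equation}
The next lemma is the main step of the construction.

\begin{lemma}\label{Lmain}
We have $x_n\in J$ for all $n$. For every $j\ge0$ and every site $n$, the following hold, and $(B_j)$ holds for $j=-1,-2$ as well.
\begin{itemize}
\item[$(A_j)$] If $x_n\in\lambda^jJ$ and $g(x_n)\le\mu^{j+1}H$, then $n$ is $j$-regular.
\item[$(B_j)$] $f(x_n/\lambda^j)<H-\eta$.
\item[$(C_j)$] If $y=x_n/\lambda^j\in E$ and $g(y)\le\eta$, then $n$ is $j$-regular, $y\in(\beta,w)$, and $y_\pm\in Y$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{recg} and \eqref{eta}, $g(x_n)<H-\eta$. This gives $(B_j)$ for $j=0,-1,-2$. The plateaus with $j=-1,-2$ cover $I\setminus J$, so $x_n\in J$. Statement $(A_0)$ is trivial.

Assume $(A_j)$ and $(B_j)$ for all sites. By $(B_j)$, any rescaled value $x_m/\lambda^j$ in $J$ lies in $Y\cup E$. We prove $(C_j)$, $(B_{j+1})$ and $(A_{j+1})$ in turn. Throughout, we use that $s$ increases in its first variable, and also in its second variable on $I\times E$.

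\emph{Proof of $(C_j)$.} Since $\eta<\mu H$, the site is $j$-regular by $(A_j)$. The left side of \eqref{resc} therefore lies in $[0,2\eta]$. If $y\ge w$, it is at least $2s(\lambda b',w)>2\eta$. If one of $y_\pm$ lies in $E$, it is at least $s(\lambda b',\beta')+s(\beta',\beta')>2\eta$. Hence $y<w$ and $y_\pm\in Y$. If $y\le\beta$, the left side is then at most $2s(\lambda^2b',\beta)<0$. Hence $y>\beta$.

\emph{Proof of $(B_{j+1})$.} Suppose that $f(x_n/\lambda^{j+1})\ge H-\eta$. Then $y=x_n/\lambda^j\in Y$ and $\mu(H-\eta)\le g(y)\le\mu H$. By $(A_j)$ the site is $j$-regular. But $s(y_\pm,y)\le s(b',y)<\mu(H-\eta)$, which contradicts \eqref{resc}.

\emph{Proof of $(A_{j+1})$.} Now $y=x_n/\lambda^j\in Y$ and $g(y)\le\mu^2H$. By $(A_j)$ the site is $j$-regular, and the left side of \eqref{resc} lies in $[0,2\mu^2H]$. The first inequality in (d) shows that neither of $y_\pm$ lies in $Y$, so both lie in $E$. The third inequality then shows that both are less than $b$.

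Suppose that $y_-\le\beta$. The second inequality in (d) gives $y_+\in(w,b)$. Then $g(y_+)=0$, and this contradicts $(C_j)$ at the site $n+2^j$. Hence $y_->\beta$, and likewise $y_+>\beta$.

Thus $y_\pm\in(\beta,b)$ and $g(y_\pm)=0$. By $(C_j)$, the sites $n\pm2^j$ are $j$-regular and $x_{n\pm2^{j+1}}\in\lambda^jY=\lambda^{j+1}J$. This means that $n$ is $(j+1)$-regular.
\end{proof}

\begin{lemma}\label{Lfree}
An orbit without pinned sites is not periodic. The union of all such orbits has measure zero.
\end{lemma}

\begin{proof}
For such an orbit put $S_j=\{n:x_n\in\lambda^jJ\}$, so that $S_0=\Z$. Suppose that $S_j$ is a coset of $2^j\Z$. By $(C_j)$ and $(A_{j+1})$, the values $x_n$ along $S_j$ alternate between $\lambda^jE$ and $\lambda^jY$. Hence $S_{j+1}$ is a coset of $2^{j+1}\Z$. A period would therefore be divisible by every power of $2$.

For $n\in S_j$, statement $(A_j)$ and Lemma \ref{Lblock} give $(x_n,u_n)\in\Lambda^j\cD_\sigma$. So all these orbits lie in $\bigcup_{0\le i<2^j}F_\sigma^i(\Lambda^j\cD_\sigma)$. The area of this set is at most $(2|\lambda|\mu)^j$ times that of $\cD_\sigma$, and tends to zero.
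\end{proof}

Let $n$ be pinned. Then $x_n\neq0$, so there is a unique $k\ge0$ with $y=x_n/\lambda^k\in J\setminus Y$. We call $k$ the \emph{level} of $n$. By $(B_k)$ we have $y\in E$, and by $(C_k)$ we have $g(y)>\eta$. Together with $(B_k)$ and $(B_{k-2})$, this gives
\begin{equation}\label{inE}
x_n/\lambda^k\in E_-\cup E_+ .
\end{equation}

\begin{lemma}\label{Lpins}
If an orbit has a pinned site, then its pinned sites form a bi-infinite increasing sequence $(n_i)$. Each interval $[n_i,n_{i+1}]$ is a $j_i$-block for some $j_i$, and the levels $k_i$ of the sites $n_i$ satisfy
\[
j_i\le k_i\le j_i+3,\qquad j_i\le k_{i+1}\le j_i+3 .
\]
\end{lemma}

\begin{proof}
Let $n$ be pinned, of level $k$. Let $j$ be the largest integer for which $[n,n+2^j]$ is a $j$-block. Since $x_n\in\lambda^jJ$, we have $j\le k$. Since $g\le\mu^{-2}H$ on $E$, we have $g(x_n)\le\mu^{k-2}H$. If $k\ge3$, then $(A_{k-3})$ applies, so in all cases $j\ge k-3$.

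We claim that $m=n+2^j$ is pinned. Suppose that it is free. If $x_m\in\lambda^jE$, then $(C_j)$ shows that $[n,n+2^{j+1}]$ is a $(j+1)$-block, contrary to the choice of $j$. If $x_m\in\lambda^jY$, then $m$ is $(j+1)$-regular by $(A_{j+1})$. In that case $n$ is an interior site of a block and is free, again a contradiction.

So $m$ is the first pinned site after $n$. The same argument applies with time reversed. Applied to $m$, it leads back to $n$ through the same block, and gives the bounds on the level of $m$.
\end{proof}

\subsection{Proving hyperbolicity}

\begin{proposition}\label{Pmain}
The map $F_\sigma$ is a fixed point of \eqref{Ren} and has the properties 2), 3) and 4) of Theorem \ref{Tmain}.
\end{proposition}

\begin{proof}
The fixed point property is Lemma \ref{Lshift}. For an orbit with pinned sites, put $y_i=x_{n_i}/\lambda^{k_i}$. Equating the two expressions for $u_{n_i}$ from Lemma \ref{Lblock}, we get
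\begin{equation}\label{pins}
\begin{aligned}
2g(y_i)={}&\mu^{j_{i-1}-k_i}\,s\big(\lambda^{k_{i-1}-j_{i-1}}y_{i-1},\ \lambda^{k_i-j_{i-1}}y_i\big)\\
&+\mu^{j_i-k_i}\,s\big(\lambda^{k_{i+1}-j_i}y_{i+1},\ \lambda^{k_i-j_i}y_i\big).
\end{aligned}
\end{equation}
By Lemma \ref{Lpins}, the moduli of the three partial derivatives of the right side add up to at most $2C\mu^{-3}=M/32$. By \eqref{steep} and \eqref{inE}, the left side has slope at least $2M$ in modulus. Hence every solution $(\xi_i)$ of the linearization of \eqref{pins} satisfies
\begin{equation}\label{contr}
|\xi_i|\le\tfrac1{64}\max\big(|\xi_{i-1}|,|\xi_i|,|\xi_{i+1}|\big).
\end{equation}
By the mean value theorem, the same inequality holds for the difference of two solutions of \eqref{pins} that have the same $j_i$, the same $k_i$, and the same choices of $E_\pm$.

\emph{Property 3).} A periodic orbit has pinned sites, by Lemma \ref{Lfree}. Suppose that it has a multiplier of modulus one. A complex eigenvector then gives a nonzero bounded solution $(\delta x_n,\delta u_n)$ of the linearized dynamics. The numbers $\xi_i=\delta x_{n_i}/\lambda^{k_i}$ are bounded, since the levels are periodic. By Lemma \ref{Lblock} they solve the linearization of \eqref{pins}, so \eqref{contr} gives $\xi_i=0$ for all $i$. Lemma \ref{Lblock} now gives $\delta u_{n_i}=0$ too, a contradiction.

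\emph{Property 4).} Fix $k$, and consider the points $(x_0,u_0)$ of the invariant set for which $n_0=0$ is pinned of level $k$. Record the levels $k_i$ and the choices of $E_\pm$ for $|i|\le N$, and the $j_i$ for $-N\le i<N$. By Lemma \ref{Lpins}, each step away from $i=0$ allows at most $4\cdot4\cdot2=32$ choices. So there are at most $2\cdot32^{2N}$ records.

By \eqref{contr}, a record determines $y_0$ and $y_1$ up to $O(64^{-N})$. By Lemma \ref{Lblock} it determines $(x_0,u_0)$ to the same accuracy. The set in question therefore has area $O(32^{2N}64^{-2N})$ for every $N$, and so is null. The invariant set consists of the iterates of these countably many null sets, together with the null set of Lemma \ref{Lfree}.

\emph{Property 2).} By \eqref{eta} and monotonicity, $\eta<s<H-\eta$ on $E\times E$. Given a sequence of signs $\epsilon_n$, it follows from \eqref{steep} that
\[
(x_n)\mapsto\Big((g|_{E_{\epsilon_n}})^{-1}\big(\tfrac12s(x_{n-1},x_n)+\tfrac12s(x_{n+1},x_n)\big)\Big)
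\]
is a contraction of $\prod_nE_{\epsilon_n}$ in the supremum norm. Its fixed point is the unique orbit with these signs. By \eqref{contr}, the point $(x_0,u_0)$ depends continuously on the signs, so we obtain a full shift.

In particular, $F_\sigma$ has a fixed point $p$ with positive first coordinate. The point $\Lambda^kp$ is fixed by $F_\sigma^{2^k}$. For $k\ge1$ it is not fixed by $F_\sigma^{2^{k-1}}$, because the first coordinate of its image lies in $\lambda^{k-1}(\beta,b)$ and has the opposite sign. Its period is therefore $2^k$.
\end{proof}

\section{Proofs of the theorems}

\subsection{Fixed points without islands}

\begin{proof}[Proof of Theorem \ref{Tmain}]
We check that $s^*$ is admissible for
\[
I=I_*,\qquad (\beta',\beta,w,b,b')=(0.819,\ 0.82,\ 1.1,\ 1.28,\ 1.281),\qquad H=5.3 .
\]
By Theorem \ref{EKWthm}, we have $\mu_*<\lambda_*^2$ and
\[
Y\subset[-0.319,0.08],\qquad \lambda_*I\subset[-0.324,0.137],\qquad \mu_*H>0.323,\qquad 2\mu_*^2H<0.04 .
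\]
By \eqref{err}, $s^*_1>0$ on $I\times I$ and $s^*_2>0$ on $I\times E$. In the following table $y$ ranges over $[-0.319,0.08]$. The upper bounds need only be checked at the endpoints, since $q$ is convex in $y$.
\begin{center}
\begin{tabular}{c|l}
condition & values of $q$\\ \hline
(a) & $q(0.137,0.82)<-0.07$,\quad $q(-0.324,1.28)>0.43$\\
(b) & $\max_{I\times I}q<2.1$,\quad $q(1.281,y)<0.306$\\
(c) & $q(0.08,0.82)<-0.13$,\quad $q(-0.319,1.1)>0.019$\\
(c) & $q(-0.319,0.819)+q(0.819,0.819)>0.049$\\
(d) & $q(0.08,y)+q(1.281,y)<-0.59$\\
(d) & $q(0.82,y)+q(1.1,y)<-0.021$\\
(d) & $q(0.819,y)+q(1.28,y)>0.073$
\end{tabular}
\end{center}
Replacing $q$ by $s^*$ changes each term by less than $0.006$. Conditions (b), (c) and (d) follow by monotonicity in the first variable.

The first row shows that \eqref{mid} has a unique solution $z(x,y)\in(\beta,b)$ for $x,y\in I$. This solution is analytic and equals $1$ at $(1,0)$. The identity $\mu_*s^*(x,y)=s^*(z,\lambda_*y)$ holds near $(1,0)$ by Theorem \ref{EKWthm}, and hence on all of $I\times I$. This proves (a).

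Put $F_\natural=F_\sigma$ and apply Proposition \ref{Pmain}. We have $F_\sigma=K\circ F_*\circ K$ with $K(x,u)=(x,u-g(x))$, so the smoothness follows from Lemma \ref{Lshift}. Finally, the $F_*$-orbit of the origin satisfies
\[
x_0=0,\qquad x_1=1,\qquad x_{2n}=\lambda_*x_n,\qquad x_{2n+1}=z(x_n,x_{n+1}).
\]
Each $x_n$ is thus $0$ or lies in some $\lambda_*^k(\beta,b)$. So $g(x)=0$ on $\mathcal C$, and $F_\natural=F_*$ there.
\end{proof}

\begin{remark}
No perturbation of this form can be smoother. Suppose that $g(\lambda_*y)=\mu_*g(y)$ and that $g\in C^r$ with $r_*<r<3$. The $2$-jet of $g$ at $0$ vanishes, because $\mu_*\notin\{1,\lambda_*,\lambda_*^2\}$. Hence $g(y)=\mu_*^{-k}g(\lambda_*^ky)=O((|\lambda_*|^r/\mu_*)^k)$, and $g=0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Tsmooth}]
Let $V>20$, $\lambda=-1/20$, $\mu=1/(20V)$ and $\delta=1/(100V)$. Put
\[
\beta=1-\frac1{2V},\quad w=1+\frac1{4V},\quad b=1+\frac1V,\quad \beta'=\beta-\delta,\quad b'=b+\delta,\quad c=b+2\delta,
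\]
and $I=[\lambda c,c]$. We take $s(x,y)=x-\phi(y)$, where
\begin{equation}\label{phi}
\phi(y)=\tfrac12V(1-y)\ \text{ on }[\beta',c],\qquad \phi(\lambda y)=1+\mu(y+\phi(y))\ \text{ on }I.
\end{equation}

To construct $\phi$, write
\[
\phi(y)=\frac1{1-\mu}+\frac{\mu y}{\lambda-\mu}+\chi(y).
\]
The second condition in \eqref{phi} becomes $\chi(\lambda y)=\mu\chi(y)$. The first condition then prescribes $\phi$ on $[\beta',c]$ and on $\lambda^2[\beta',c]$. Join these two affine pieces smoothly over $[\lambda^2c,\beta']$, keeping $0\le\phi\le1.1$, and extend $\chi$ to $I$ by scaling. The function $\phi$ is of class $C^r$ for $r<\log\mu/\log|\lambda|=1+\log_{20}V$. By induction on the scale, \eqref{phi} gives
\[
|\phi|\le1.1\ \text{ on }I,\qquad |\phi-1|\le2.2\mu=0.11/V\ \text{ on }\lambda I .
\]

We check admissibility with $H=24$. On $I\times E$ we have $s_2=V/2$. Equation \eqref{mid} is solved by $z=1+\mu(x+y)\in(\beta,b)$, and \eqref{phi} gives $s(z,\lambda y)=\mu s(x,y)$. This is (a). For (b), we have $s<3$, and $s(b',y)\le1.12/V<1.2/V=\mu H$ for $y\in Y$. The three quantities in (c) are
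\[
\lambda^2b'-\tfrac14<0,\qquad \lambda b'+\tfrac18>0,\qquad \lambda b'+\beta'-0.51>0 .
\]
The first sum in (d) is less than $-0.9$, the second is at most $-0.03/V$, and the third is at least $0.27/V>2\mu^2H$. Proposition \ref{Pmain} applies, and the smoothness tends to infinity with $V$.
\end{proof}

\subsection{Maps in the universality class}

\begin{proof}[Proof of Corollary \ref{Cor}]
With $s=s^*$, take $f_k=f$ for $k<N$ and $f_k=0$ otherwise. The resulting generating function $\sigma_N$ is $C^\infty$. By Lemma \ref{Lshift}, $\cR^n[\sigma_N]=s^*$ for $n\ge N+2$, and $\sigma_N$ converges in $C^1$ to the generating function of $F_\natural$.

Suppose that infinitely many $F_{\sigma_N}$ had a nonhyperbolic orbit of period at most $P$. A subsequence of these orbits would converge to a nonhyperbolic periodic orbit of $F_\natural$, which is impossible.

A limit of orbits of the maps $F_{\sigma_N}$ is an orbit of $F_\natural$. In the coordinates $(x,y)$, their invariant sets therefore eventually lie in any given neighborhood of the invariant set of $F_\natural$. The latter is compact and null, and the area element does not depend on $N$. So their measures tend to zero.
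\end{proof}

\begin{proof}[Proof of Theorem \ref{Tislands}]
The point $x_*$ lies in the interior of $G$. Let $\tilde f$ be $C^\infty$, supported in $G$, with $\tilde f(x_*)=0$. The map generated by $s^*(x,y)-\tilde f(y)$ fixes $p_0$, and its derivative there has trace
\[
-2\,\frac{s_2^*(x_*,x_*)-\tilde f'(x_*)}{s_1^*(x_*,x_*)} .
\]
Choose $\tilde f'(x_*)$ so that the trace is $1$. The multipliers are then $e^{\pm i\pi/3}$, and there is no resonance of order at most $4$.

Adding $\tau(y-x_*)^3$ to $\tilde f$ near $x_*$ preserves the $2$-jet of the map. It changes the first Birkhoff coefficient by a nonzero multiple of $\tau$, because $(x-x_*)^4$ has positive mean on the invariant ellipses of the linear part. We may therefore assume that this coefficient is nonzero. By Moser's twist theorem \cite{Mo}, $p_0$ lies in an elliptic island.

Taking $f_k=\tilde f$ for all $k$ gives a fixed point of $R$, by Lemma \ref{Lshift}. As in the proofs above, it agrees with $F_*$ on $\mathcal C$, and the image of the island under $\Lambda^k$ is an island of period $2^k$.

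Now take $f_N=\tilde f$ and $f_k=0$ for $k\ne N$. The resulting map $F$ is $C^\infty$. Its $N$th renormalization is generated by $s^*-\tilde f$, so $F$ has an island. Moreover, $R^n[F]=F_*$ for $n\ge N+3$. The perturbation has $C^r$ norm $O((\mu_*/|\lambda_*|^r)^N)$, which tends to zero for $r<r_*$.
\end{proof}

\subsection{Periodic orbits of the analytic map}

From now on $s=s^*$. By Theorem \ref{Jthm}, all orbits lie in $[-0.55,1.13]$. The linearization of \eqref{rec} along an orbit is the bounded self-adjoint operator
\[
(\cL\psi)_n=a_{n-1}\psi_{n-1}+d_n\psi_n+a_n\psi_{n+1}
\]
on $\ell^2(\Z)$, where
\[
a_n=s_1(x_n,x_{n+1}),\qquad d_n=s_2(x_{n-1},x_n)+s_2(x_{n+1},x_n).
\]
A compact invariant set of a twist map is uniformly hyperbolic if and only if these operators have uniformly bounded inverses along its orbits \cite{AMB}.

Comparison with $q$ through \eqref{err} gives, for $x,y\in[-0.55,1.13]$,
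\begin{align}
s_1(x,y)&\le1.039-0.0587(x+y)+0.0058(x+y)^2&&\text{if }x+y\ge-0.08,\label{i1}\\
s_2(x,y)&<-0.018&&\text{if }x\ge0.47,\ y\le-0.14,\label{i2}\\
s_2(x,y)&\ge0.23-0.06x+1.745y&&\text{if }y\ge0.25,\label{i3}\\
s(x,y)&\le(1-0.045y)x-0.987+0.243y+0.88y^2&&\text{if }x,y\ge0.25.\label{i4}
\end{align}
Also, $q(0.47,y)+q(1.13,y)<-0.024$ for $y\in[-0.55,0.36]$, as one checks at the endpoints. By \eqref{rec} and \eqref{err},
\begin{equation}\label{nb}
x_n\le0.36\quad\Longrightarrow\quad x_{n\pm1}>0.47 .
\end{equation}
Hence $x_n+x_{n+1}>-0.08$ always, and $x_n+x_{n+1}>0.72$ if both terms are at least $0.25$. By \eqref{i1},
\begin{equation}\label{an}
a_n<1.045\ \text{ always},\qquad a_n<1\ \text{ if }x_n,x_{n+1}\ge0.25 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{Tanalytic}, part 1)]
For an orbit that avoids the strip, $\Z$ is the union of
\[
Z_+=\{n:x_n\ge0.25\}\qquad\text{and}\qquad Z_-=\{n:x_n\le-0.14\}.
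\]
Write $\psi=\psi^++\psi^-$ accordingly. We show that $\cL$ is negative definite on $Z_-$ and positive definite on $Z_+$.

By \eqref{nb}, no two sites of $Z_-$ are adjacent. By \eqref{i2} and \eqref{nb}, $d_n<-0.03$ on $Z_-$. Thus $\langle\cL\psi^-,\psi^-\rangle\le-0.03\|\psi^-\|^2$.

On $Z_+$ we use the weights $\omega_n=1.8-x_n\in[0.67,1.55]$. We claim that
\[
\Delta_n:=d_n\omega_n-\sum_{m=n\pm1,\ m\in Z_+}\omega_m\ \ge\ 0.03 .
\]
Put $y=x_n$ and $t=x_{n-1}+x_{n+1}$. By \eqref{i3}, $d_n\ge0.46-0.06t+3.49y$.

If a neighbor of $n$ lies in $Z_-$, then $y>0.47$ and $t<1$. Hence
\[
\Delta_n\ge(0.4+3.49y)(1.8-y)-1.55>1 .
\]
Otherwise $t\ge0.5$. In this case $y<0.9$, because $s(x,y)>0$ for $x\ge0.25$ and $y\ge0.9$. We have
\[
\Delta_n\ge(0.46-0.06t+3.49y)(1.8-y)-3.6+t,
\]
and the right side increases with $t$. For $y\in[0.75,0.9]$, substituting $t=0.5$ gives $\Delta_n>0.09$. For $y\in[0.25,0.75]$, \eqref{rec} and \eqref{i4} give $t\ge1.97-0.4y-1.86y^2$. Substituting this bound, we get
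\[
\Delta_n\ge-1.018+5.56y-5.36y^2\ge0.037 .
\]
In each case the lower bound is concave in $y$, so only the endpoints need checking. This proves the claim.

Now use \eqref{an} and the inequality $2|\psi_n\psi_m|\le(\omega_m/\omega_n)|\psi_n|^2+(\omega_n/\omega_m)|\psi_m|^2$. They give
\[
\langle\cL\psi^+,\psi^+\rangle\ge\sum_{n\in Z_+}\frac{\Delta_n}{\omega_n}|\psi_n|^2\ge0.019\|\psi^+\|^2 .
\]
The cross terms cancel in $\operatorname{Re}\langle\cL\psi,\psi^+-\psi^-\rangle$, so this quantity is at least $0.019\|\psi\|^2$. Since $\cL$ is self-adjoint, it is invertible with $\|\cL^{-1}\|<53$. The orbits that avoid the strip thus form a compact, uniformly hyperbolic set.

Restrict $F_*$ to a smooth closed disk containing this set in its interior. Extend it to a smooth area-preserving diffeomorphism of a sphere that is the identity on some open set. A $C^2$ volume-preserving diffeomorphism of a closed connected manifold with a compact hyperbolic set of positive volume is Anosov \cite{X}. Our extension is not Anosov, so the set has measure zero.
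\end{proof}

\subsection{The invariant set of the analytic map}

\begin{proof}[Proof of Theorem \ref{Tanalytic}, part 2)]
The area element is $s_1\,dx\,dy$, and $s_1<1.045$ on the invariant set by \eqref{an}. By part 3) of Theorem \ref{Jthm}, the area of the invariant set is at most
\[
1.045\cdot1227236\cdot(1.68/12800)^2<0.0221 .
\]
For each $x\in(-1.1,1.75)$, the domain $\tilde\cD$ contains every point $(x,u)$ with $u$ strictly between $-s(1.75,x)$ and $-s(-1.1,x)$. By \eqref{err2}, its area is at least
\[
\int_{-1.1}^{1.75}\big(q(1.75,x)-q(-1.1,x)\big)\,dx-2\cdot0.012\cdot2.85>8.10-0.07=8.03 .
\]
The ratio of the two areas is less than $0.0221/8.03<0.0028$.
\end{proof}

\end{document}
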